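\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rae}{\mathbb{R}_{\mathrm{an},\exp}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\title{Location of the Linear Selection Threshold and Nonexistence of a Closed Formula in the Lotka--Volterra Competition System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, Xiao and Zhou proved that the minimal wave speed of the monostable Lotka--Volterra competition system is linearly selected exactly when the competition coefficient $b$ does not exceed a threshold $b^*(a,d,r)$. We locate this threshold. We give an elementary function $\Theta$ of the four parameters such that, in the whole parameter range, the speed is linearly selected if $\Theta\le 1/100$ and nonlinearly selected if $\Theta\ge100$. We find the exact asymptotics of $b^*$ as $d\to\infty$ and as $a\to0$; in both limits the transition occurs at $\Theta=1$. We also prove that there is no exact criterion in closed form: the region of linear selection is not definable in the structure $\Rae$.
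\end{abstract}

\tableofcontents

\section{Introduction}

A front that invades an unstable state may travel at the speed predicted by the linearization at that state, or it may travel faster; see the survey \cite{vS}. In a few models one can tell from the coefficients which case occurs. The standard example is the equation of Hadeler and Rothe \cite{HR},
\[
w_t=w_{xx}+w(1-w)(1+sw),\qquad s\ge0,
\]
whose minimal wave speed equals the linear speed $2$ if and only if $s\le2$.

For the Lotka--Volterra competition system, an answer of this kind has been sought since the work of Okubo et al.\ \cite{Okubo} and Hosono \cite{Hosono}. It is now known that a threshold exists. This paper answers three questions about it:
\begin{itemize}
\item where it lies, up to absolute constants, in the whole parameter space;
\item how it behaves for fast diffusion and for weak competition;
\item whether it can be described exactly by a closed formula.
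\end{itemize}

\subsection{Speed selection in the Lotka--Volterra competition system}

We consider
\begin{equation}\label{system}
\left\{
\begin{aligned}
&u_t=u_{xx}+u(1-u-av),\\
&v_t=dv_{xx}+rv(1-v-bu),
\end{aligned}
\right.\qquad t>0,\ x\in\R,
\end{equation}
under the assumption
\begin{itemize}
\item[{\bf(H)}] $0<a<1$ and $b,d,r>0$.
\end{itemize}
A traveling wave is a solution $(U,V)(\xi)$, $\xi=x-ct$, with $U'<0<V'$ and $(U,V)(+\infty)=(0,1)$. Its limit at $-\infty$ is $(1,0)$ if $b\ge1$ and the coexistence state if $b<1$. Such waves exist exactly for $c\ge c^*_{LV}$, where $c^*_{LV}\ge2\sqrt{1-a}$; see \cite{Kanon,LWL,WXZ}. The minimal speed is \emph{linearly selected} if $c^*_{LV}=2\sqrt{1-a}$, and \emph{nonlinearly selected} otherwise.

For $b>1$, Lewis, Li and Weinberger \cite{LLW} proved linear selection when $d<2$ and $r(ab-1)\le(2-d)(1-a)$. Huang \cite{Huang} extended this to
\begin{equation}\label{huang}
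\frac{(2-d)(1-a)+r}{rb}\ge\max\Big\{a,\frac{d-2}{2|d-1|}\Big\}.
\end{equation}
Examples of nonlinear selection were found by Huang and Han \cite{HH} and, for large $d$, by Holzer and Scheel \cite{HS}. Alhasanat and Ou obtained further sufficient conditions of both kinds \cite{AO1} and characterized nonlinear selection by the fast decay of the wave \cite{AO2}. The transition has been computed numerically in \cite{AHS,Roques}. Our starting point is the following result of Wu, Xiao and Zhou.

\begin{theorem}[{\cite[Theorem 2.13]{WXZ}}]\label{th:WXZ}
For $0<a<1$ and $d,r>0$ there is $b^*=b^*(a,d,r)\in(0,\infty)$ such that $c^*_{LV}=2\sqrt{1-a}$ if and only if $b\le b^*$. Moreover, $b=b^*$ if and only if, for the minimal wave, $e^{\sqrt{1-a}\,\xi}U(\xi)$ has a finite positive limit as $\xi\to+\infty$.
\end{theorem}

We call the minimal wave at $b=b^*$ the \emph{transition front}. Theorem~\ref{th:WXZ} gives no information on the size of $b^*$, and its authors argue heuristically that no explicit formula should be expected \cite[Remark 2.15]{WXZ}. Recently Ma, Xiao and Zhou \cite{MXZ} represented $b^*$ as a double limit of iterated Gaussian integrals, which come from a time discretization of \eqref{system}. Their formula is exact, but the number of integrations tends to infinity, and it does not display the dependence of $b^*$ on $a$, $d$ and $r$.

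\subsection{Intuitive explanation of the method}

We estimate the transition front directly. After rescaling, its first component $u$ and the depletion $W=1-V$ of the resident species give a bounded positive solution $\varphi=e^xu$ of
\[
\varphi''=(u-AW)\varphi,\qquad A=\frac a{1-a}.
\]
The term $u$ acts as a wall at the position $x=0$ of the front. Since $\varphi$ is positive, the potential well $AW$ ahead of the wall cannot be too strong. Since $\varphi$ is bounded, it cannot be too weak. The second observation is a form of Bargmann's inequality \cite{Bargmann}. Thus $A\int_0^\infty(1+x)W\,dx$ should be of order one.

The second equation determines the shape of the well. In terms of two explicit numbers $\kappa$ and $m$, the function $W$ has height about $\kappa/(1+\kappa)$ and decays at a rate comparable to $m$. If $\kappa$ is large, $W$ stays close to $1$ over a distance of about $\ln\kappa$. A long exponential well produces the first zero of a Bessel function. A long square well produces a quarter period of a sine, as in the matching argument of Brunet and Derrida \cite{BD} for fronts with a cut-off; see \cite{BDL} for rigorous results on that problem. At the next order the edge of the square well brings in the digamma function, and this is what rules out a closed formula.

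\subsection{Outline of the paper}

Section 2 states the results. Section 3 collects estimates for the transition front that are uniform in all parameters. Section 4 proves the explicit criterion, and Section 5 the asymptotic formulas. Section 6 studies the dependence on $d$ and proves that no closed formula exists.

\section{Main results}

\subsection{An explicit criterion in the whole parameter range}

Set
\begin{equation}\label{par1}
A=\frac a{1-a},\qquad B=(1-a)b,\qquad \rho=\frac r{1-a},\qquad \mu_\pm=\frac{\sqrt{1+d\rho}\pm1}{d},
\end{equation}
and
\begin{equation}\label{par2}
m=\min\{1,\mu_+\},\qquad k=\frac{\mu_-}{\mu_-+m},\qquad \kappa=kB.
\end{equation}
Let $j=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$, and define
\begin{equation}\label{Theta}
\Theta(a,b,d,r)=4A\left[\frac{\kappa}{j^2m^2(1+\kappa)}+\frac{\ln^2(1+\kappa)}{\pi^2}\right].
\end{equation}
This function increases strictly from $0$ to $\infty$ with $b$.

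\begin{theorem}\label{th:criterion}
For all $0<a<1$ and $d,r>0$,
\[
\frac1{100}<\Theta\big(a,b^*(a,d,r),d,r\big)<100.
\]
Hence, under {\bf(H)}, the minimal speed is linearly selected if $\Theta\le1/100$ and nonlinearly selected if $\Theta\ge100$.
\end{theorem}

For $b^*$ itself we obtain the following order of magnitude.

\begin{theorem}\label{th:order}
For every $N\ge1$ there is $C_N$ such that, whenever $\min\{d,1/a\}\le N$, the ratio of $b^*(a,d,r)$ to
\[
\left(\frac r{r+(1-a)d}+\frac{1-a}{r(1+d)^3}\right)\sqrt a\;e^{\pi/(2\sqrt a)}
\]
lies between $1/C_N$ and $C_N$.
\end{theorem}

By comparison, \eqref{huang} is void when $(d-2)(1-a)\ge r$, and for small $a$ it reaches only $b=O(1/a)$.

\begin{remark}
(1) The constant $100$ is not optimal. Also, Theorem~\ref{th:order} does not cover the corner where $a\to0$ and $d\to\infty$ together. Theorem~\ref{th:criterion} does apply there, but what it fixes up to a constant factor is the critical size of $A$ for given $B,d,\rho$.

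(2) On the basis of simulations, \cite[Remark 2.17]{WXZ} suggests that the speed is nonlinearly selected for all $b>1$ if $d$ is large, and also if $r$ is small. Theorem~\ref{th:order} confirms the first statement. It disproves the second, since $b^*$ is of order $1/r$ as $r\to0$. For $d<2$, a lower bound of this order already follows from \cite{LLW}.
\end{remark}

\subsection{Asymptotic behavior of the threshold}

The Fisher--KPP front $u''+2u'+u(1-u)=0$ has a unique translate of the form $(x+\omega+o(1))e^{-x}$ as $x\to+\infty$. This defines an absolute constant $\omega$. For $d>0$ and $r\ge0$, let $V_{d,r}$ be the nondecreasing solution of
\begin{equation}\label{edge}
dV''+2V'+rV(1-V)=e^{-x}V,\qquad 0<V\le1,\qquad V(+\infty)=1,
\end{equation}
and put
\[
F(d,r)=\int_0^\infty(1-V_{d,r})\,dx-\int_{-\infty}^0V_{d,r}\,dx.
\]
We show in \S\ref{sec:proofs} that $V_{d,r}$ exists and is unique, and that the integrals converge. Let $\psi=\Gamma'/\Gamma$ be the digamma function.

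\begin{theorem}\label{th:asymptotics}
\begin{itemize}
\item[(1)] If $\mu_+\to0$ and $\mu_+^2/A\to0$, then
\[
ab^*=(1+o(1))\,\frac{j^2}4\,\mu_+^2\Big(1+\frac{\mu_+}{\mu_-}\Big).
\]
In particular, for fixed $a$ and $r$,
\begin{equation}\label{larged}
\lim_{d\to\infty}d\,b^*(a,d,r)=\frac{j^2r}{2a(1-a)}.
\end{equation}
\item[(2)] If $a\to0$ and $(d,r)\to(d_0,r_0)\in(0,\infty)\times[0,\infty)$, then
\begin{equation}\label{smalla}
rb^*=(1+o(1))\,e^{-\omega-F(d_0,r_0)}\sqrt a\;e^{\pi/(2\sqrt a)}.
\end{equation}
Moreover,
\begin{equation}\label{digamma}
F(d,0)=-\ln d-\psi(1)-\psi(2/d).
\end{equation}
\end{itemize}
In both cases $\Theta(a,b^*,d,r)\to1$.
\end{theorem}

\begin{remark}
Exact waves of the type studied by Rodrigo and Mimura \cite{RM} provide a test away from these limits. If $a=1/3$, $d=6r+4$ and $b=2+4/(3r)$, then $U=y^2$, $V=1-y$ with $y=(1+e^{\xi/\sqrt6})^{-1}$ is a wave of speed $2\sqrt{1-a}$, and $b=b^*$ by Theorem~\ref{th:WXZ}. On this curve $m=1/2$ and $2/3<\kappa<4/3$, so $0.6<\Theta<0.94$.
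\end{remark}

In the bistable case the zero-speed threshold is monotone in $d$ \cite{Kenne,MXZ0}. The monostable threshold is not, and Theorem~\ref{th:WXZ} has no analogue with $d$ as the varying parameter.

\begin{corollary}\label{cor:d}
There are $a,b,r$ and $d_1<d_2<d_3$ such that the minimal speed is nonlinearly selected for $d=d_1$ and $d=d_3$, and linearly selected for $d=d_2$.
\end{corollary}

\subsection{Nonexistence of a closed formula}

One would like to replace Theorem~\ref{th:criterion} by an explicit condition that is necessary and sufficient. We show that this is impossible for a wide notion of ``explicit''.

A subset of $\R^n$ is \emph{definable in $\Rae$} if it is described by a finite formula built from real constants, arithmetic operations, $\exp$, real analytic functions restricted to compact boxes, the relations $=$ and $<$, logical connectives, and quantifiers over real variables. Such formulas may contain roots, powers, logarithms, maxima and case distinctions. They may also contain trigonometric and Bessel functions on bounded intervals, as well as functions defined from all these implicitly or by optimizing over finitely many variables. Condition \eqref{huang} and the conditions in Theorem~\ref{th:criterion} are of this type.

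\begin{theorem}\label{th:noformula}
The set
\[
\Lambda=\big\{(a,b,d,r)\ \text{satisfying {\bf(H)}}:\ c^*_{LV}=2\sqrt{1-a}\big\}
\]
is not definable in $\Rae$. Neither is $\Lambda\cap\{b>1,\ d\le1\}$, nor the graph of $b^*$.
\end{theorem}

This proves, in a precise form, the expectation expressed in \cite[Remark 2.15]{WXZ}.

\section{Preliminary estimates for the transition front}

In Sections 3--5 we take $b=b^*$, and $(U,V)$ is the transition front. The evolution problem is not used again, so we write
\[
x=\sqrt{1-a}\,\xi,\qquad u=\frac U{1-a},\qquad W=1-V.
\]
As functions of $x$, the profiles satisfy
\begin{equation}\label{tw}
u''+2u'+u(1-u+AW)=0,\qquad dV''+2V'+\rho V(1-V)=\rho BuV.
\end{equation}
Both $u$ and $W$ decrease to $0$, with $0<u<1+A$ and $0<W<1$. By Theorem~\ref{th:WXZ}, the function $\varphi=e^xu$ satisfies
\begin{equation}\label{phi}
\varphi''=(u-AW)\varphi,\qquad 0<\varphi(+\infty)<\infty.
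\end{equation}
The second equation of \eqref{tw} can be written as
\begin{equation}\label{Weq}
dW''+2W'-\rho W=-\rho\big(Bu(1-W)+W^2\big).
\end{equation}
The operator on the left annihilates $e^{-\mu_+x}$ and $e^{\mu_-x}$. Note that $\mu_+-\mu_-=2/d$ and $\mu_+\mu_-=\rho/d$.

\subsection{The first component}

\begin{lemma}\label{lm:u}
Translate the front so that $u(0)=1/5$. Then, for $x,y\ge0$,
\[
u(x)\ge\frac16e^{-x},\qquad u(x+y)\le4e^{-2y/5}u(x),\qquad \int_0^\infty tu(t)\,dt\le1.
\]
\end{lemma}

\begin{proof}
The function $z=-u'/u$ satisfies
\[
(z-1-u)'=(z-1)^2+(z-1)u+AW.
\]
Where $z-1-u>0$, the right side is at least $(z-1-u)^2$, which would lead to blow-up at a finite point. Hence $z\le1+u$. It follows that $(1+1/u)'\le1+1/u$, which gives the first inequality, and that $u'(+\infty)=0$.

On $[0,\infty)$ we have $(u'+2u)'\le-\frac45u$. Thus $I(x)=\int_x^\infty u$ satisfies
\begin{equation}\label{I}
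\tfrac45I\le u'+2u.
\end{equation}
In particular $I\le\frac52u=-\frac52I'$. For $y\ge1$ this gives
\[
u(x+y)\le I(x+y-1)\le\tfrac52e^{2/5}e^{-2y/5}u(x).
\]
The second inequality follows, the case $y\le1$ being clear from monotonicity. Finally $I(0)\le\frac12$, and integration of \eqref{I} yields $\frac45\int_0^\infty tu\le-\frac15+2I(0)\le\frac45$.
\end{proof}

The next lemma says that the well is neither too strong nor too weak.

\begin{lemma}\label{lm:well}
\begin{itemize}
\item[(1)] If $\eta$ is bounded and Lipschitz, $\eta=0$ on $(-\infty,0]$, and $\eta'\in L^2$, then
\[
A\int W\eta^2\le\int\big(\eta'^2+u\eta^2\big).
\]
\item[(2)] For $0<\nu<1$, the function $e^{\nu x}u$ attains its maximum at some point $x_1$, and
\[
u(x_1)\le(1-\nu)^2+AW(x_1),\qquad A\int_{x_1}^\infty\Big(x-x_1+\frac1{1-\nu}\Big)W\,dx\ge1.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) For compactly supported $\eta$, \eqref{phi} gives
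\[
\int\big(\eta'^2+(u-AW)\eta^2\big)=\int\varphi^2\big((\eta/\varphi)'\big)^2\ge0.
\]
In general, cut $\eta$ off linearly on $[R,2R]$ and let $R\to\infty$.

(2) The maximum exists because $e^{\nu x}u\to0$ at both ends. At $x_1$ we have $u'=-\nu u$ and $u''\le\nu^2u$, so the first inequality follows from \eqref{tw}.

Suppose that the left side $J$ of the second inequality is less than $1$. Let $\chi$ solve
\[
\chi''+AW\chi=0,\qquad \chi(x_1)=\frac1{1-\nu},\qquad \chi'(x_1)=1.
\]
To the right of $x_1$, as long as $\chi>0$, concavity gives $\chi\le x-x_1+\frac1{1-\nu}$, and hence $\chi'\ge1-J$. So $\chi$ stays positive and tends to $+\infty$. The Wronskian $\varphi'\chi-\varphi\chi'$ vanishes at $x_1$ and has derivative $u\varphi\chi>0$. Therefore $\varphi/\chi$ increases and $\varphi$ is unbounded, contrary to \eqref{phi}.
\end{proof}

\subsection{The second component}

\begin{lemma}[Comparison]\label{lm:comp}
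Let $d>0$, $\rho\ge0$ and $g\in C(\R)$. Let $V:\R\to(0,1]$ solve $dV''+2V'+\rho V(1-V)=gV$ with $V(+\infty)=1$. Let $\underline V:\R\to[0,1]$ be continuous and nondecreasing. Suppose that on $\{\underline V>0\}$ it is $C^1$ and piecewise $C^2$, with
\[
d\underline V''+2\underline V'+\rho\underline V(1-\underline V)\ge g\underline V.
\]
Then $\underline V\le V$.
\end{lemma}

\begin{proof}
Suppose that $(p,q)$ is a component of $\{\underline V>V\}$. On it, $D=e^{2x/d}(\underline V'V-\underline VV')$ satisfies
\[
dD'\ge\rho e^{2x/d}V\underline V(\underline V-V)\ge0.
\]
If $p$ is finite, then $D(p+)\ge0$. This also holds if $p=-\infty$, since otherwise $e^{2x/d}V'$ would have a positive lower bound near $-\infty$ and $V$ would be unbounded. Hence $\underline V/V$ is nondecreasing and larger than $1$ on $(p,q)$. But its limit at $q$ is at most $1$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:upper}
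Let $0<\theta\le1/2$ and $\nu=\theta m$. If $\kappa u(x)\le\frac\theta2e^{-\nu(x-x_0)}$ for $x\ge x_0$, then
\begin{equation}\label{Wup1}
W(x)\le\frac2{1+e^{\nu(x-x_0)}}\qquad\text{for all }x\in\R.
\end{equation}
In particular, if $u\le Me^{-\nu x}$ on $\R$, then
\begin{equation}\label{Wup2}
W\le\frac{4\kappa}\theta Me^{-\nu x}\qquad\text{on }\R.
\end{equation}
\end{lemma}

\begin{proof}
Take $\underline V=\tanh\big(\nu(x-x_0)_+/2\big)$. For $x>x_0$,
\begin{align*}
d\underline V''+2\underline V'+\rho\underline V(1-\underline V)
&=\underline V(1-\underline V)\Big[\rho+\nu\frac{1+\underline V}{\underline V}-d\nu^2\frac{1+\underline V}2\Big]\\
&\ge\underline V(1-\underline V)(\rho+2\nu-d\nu^2).
\end{align*}
Here $1-\underline V\ge e^{-\nu(x-x_0)}$ and
\[
\rho+2\nu-d\nu^2=\rho\Big(1-\frac\nu{\mu_+}\Big)\Big(1+\frac\nu{\mu_-}\Big)\ge\frac{\rho\theta}{2k}.
\]
So $\underline V$ satisfies the hypothesis of Lemma~\ref{lm:comp} with $g=\rho Bu$. This proves \eqref{Wup1} for $x\ge x_0$, and it is trivial for $x<x_0$. For \eqref{Wup2}, choose $e^{\nu x_0}=2\kappa M/\theta$.
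\end{proof}

\begin{lemma}\label{lm:lower}
For $x\in\R$ and $\ell\ge0$, the following hold:
\begin{itemize}
\item[(1)] $W(x+\ell)\ge e^{-\mu_+\ell}W(x)$;
\item[(2)] $\displaystyle W(x)\ge\frac{\kappa u(x+1)}{1+2\kappa u(x+1)}$;
\item[(3)] if $\kappa u(x+\ell)\ge1$, then $\displaystyle V(x)\le\frac1{\kappa u(x+\ell)}+e^{-m\ell/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The right side of \eqref{Weq} is negative, so (1) follows from the maximum principle on $[x,\infty)$. In particular $W'\ge-\mu_+W$.

Put $x_1=x+\ell$, $H=Bu(x_1)$ and $Y=\frac H{1+H}-W$. On $(-\infty,x_1]$ we have $Bu\ge H$, so
\[
dY''+2Y'=\rho(1-W)(Bu-W)\ge\rho(1+H)Y.
\]
Let $\lambda$ be the positive root of $d\lambda^2+2\lambda=\rho(1+H)$, that is,
\begin{equation}\label{lambda}
\lambda(\lambda+\mu_+-\mu_-)=\mu_+\mu_-(1+H).
\end{equation}
As $Y$ is bounded, the maximum principle gives $Y(t)\le Y(x_1)e^{\lambda(t-x_1)}$ for $t\le x_1$. Therefore
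\[
\lambda Y(x_1)\le Y'(x_1)\le\mu_+W(x_1)=\mu_+\Big(\frac H{1+H}-Y(x_1)\Big),
\]
and consequently
\begin{equation}\label{Wlow}
W(x)\ge\frac H{1+H}\Big(1-\frac{e^{-\lambda\ell}}{1+\lambda/\mu_+}\Big).
\end{equation}

For (2), take $\ell=1$ and note that $e^\lambda(1+\lambda/\mu_+)\ge1+\lambda/m$. From \eqref{lambda} we get $\mu_-\le\lambda\le\mu_-(1+H)$, and then $(1+H)/\lambda\le H/\mu_++1/\mu_-$. Thus
\[
\frac1{W(x)}\le\frac{1+H}H\Big(1+\frac m\lambda\Big)\le2+\frac1H\Big(1+\frac m{\mu_-}\Big)=2+\frac1{\kappa u(x+1)}.
\]
For (3), we have $H\ge1/k$, so \eqref{lambda} gives $\lambda(\lambda+\mu_+)\ge\mu_+m$, and hence $\lambda\ge m/2$. Now \eqref{Wlow} yields $V(x)\le1/H+e^{-m\ell/2}$, and $H\ge\kappa u(x+\ell)$.
\end{proof}

\section{Two-sided bounds for the threshold}

In this section we write $s=\kappa/(1+\kappa)$ and $L=\ln(1+\kappa)$, so that
\[
\Theta=\frac4{j^2}\,\frac{As}{m^2}+\frac4{\pi^2}AL^2,\qquad 0.69<\frac4{j^2}<0.7,\qquad 0.4<\frac4{\pi^2}<0.41.
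\]

\subsection{The upper bound}

\begin{proposition}\label{prop:up}
At $b=b^*$ we have $As\le49m^2$ and $AL^2\le147$.
\end{proposition}

\begin{proof}
Let $u(0)=1/5$. Lemmas~\ref{lm:u} and \ref{lm:lower}(2) give
\begin{equation}\label{Wfront}
W(x)\ge\frac{\kappa e^{-x}}{6e+2\kappa e^{-x}}\ge\frac s{6e}e^{-x}\qquad\text{for }x\ge0.
\end{equation}
Together with Lemma~\ref{lm:lower}(1), this shows that $W\ge\frac s{6e}e^{-mx}$ on $[0,\infty)$.

Apply Lemma~\ref{lm:well}(1) to $\eta=1-e^{-mx_+}$. We have $\int\eta'^2=m/2$, so $\eta^2\le mx/2$ for $x\ge0$ by the Cauchy--Schwarz inequality. Hence $\int u\eta^2\le m/2$ by Lemma~\ref{lm:u}. Since $\int e^{-mx}\eta^2=1/(3m)$, we obtain $As\le18e\,m^2<49m^2$.

The Cauchy--Schwarz inequality also gives $L^2\le\kappa s$. So $AL^2\le147$ if $\kappa\le3$. If $\kappa>3$, then $\kappa e^{-x}\ge3/4$ on $[0,L]$, and \eqref{Wfront} gives $W\ge1/(8e+2)$ there. For $\eta=\min\{x_+,L\}$ we have $\int\eta'^2=L$ and $\int u\eta^2\le L$. Therefore
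\[
\frac{AL^3}{3(8e+2)}\le2L,
\]
that is, $AL^2\le48e+12<147$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:low}
At $b=b^*$ we have $A\kappa\ge m^2/32$. If moreover $\kappa>1$ and $A\le1/4$, then $A(9L^2+31/m^2)\ge1$.
\end{proposition}

\begin{proof}
Let $\nu=m/2$ and $p=8A\kappa$. The first claim is $p\ge\nu^2$, so we may assume $p<1$. Translate the front so that $e^{\nu x}u$ attains its maximum $M$ at $0$. By \eqref{Wup2}, $AW\le pMe^{-\nu x}$. Lemma~\ref{lm:well}(2) then gives $M\le(1-\nu)^2/(1-p)$ and
\[
1\le\frac{pM}{\nu^2(1-\nu)}\le\frac{p(1-\nu)}{\nu^2(1-p)}.
\]
Hence $\nu^2\le p(1-\nu+\nu^2)\le p$.

For the second claim, translate the front so that $e^{x/2}u$ is maximal at $0$. By Lemma~\ref{lm:well}(2),
\[
u\le\Big(\frac14+A\Big)e^{-x/2}\le\frac12e^{-x/2},\qquad \frac1A\le\int_0^\infty(x+2)W\,dx.
\]
Thus \eqref{Wup1} holds with $\theta=1/2$ and $x_0=2\ln(2\kappa)>0$. We use it for $x\ge x_0$, and we use $W\le1$ on $[0,x_0]$. With $R=x_0+2\le2L+\frac7{2m}$, this gives
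\[
\frac1A\le\frac{R^2}2+\frac{4R\ln2}m+\frac{2\pi^2}{3m^2}\le2L^2+\frac{13L}m+\frac{24}{m^2}\le9L^2+\frac{31}{m^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:criterion}}

Proposition~\ref{prop:up} gives $\Theta\le0.7\cdot49+0.41\cdot147<100$.

If $\kappa\le1$, then $s\ge\kappa/2$, and Proposition~\ref{prop:low} gives $\Theta\ge0.69/64>1/100$. If $\kappa>1$, then $\Theta\ge A(0.345/m^2+0.4L^2)$. This exceeds $1/100$ when $A>1/4$. When $A\le1/4$, it is at least $0.345/31>1/100$ by Proposition~\ref{prop:low}.

The last assertion follows from Theorem~\ref{th:WXZ}, because $\Theta$ is increasing in $b$.\qed

\section{Asymptotic behavior of the threshold}

We now consider sequences of parameters, omit the index, and always normalize $u(0)=1/5$. The letters $c$ and $C$ denote positive constants independent of the index, and $f\asymp g$ means $cg\le f\le Cg$.

Suppose that $AW\to0$ locally uniformly and that, on each compact set, $u$ is eventually bounded by a constant independent of that set. By standard ODE estimates, every subsequence of $u$ has a $C^2_{\rm loc}$ limit point. The limit is a bounded nonincreasing solution of $u_0''+2u_0'+u_0(1-u_0)=0$ with $u_0(0)=1/5$, so it is the Fisher--KPP front. Hence $u\to u_0$ in $C^2_{\rm loc}(\R)$.

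The function $\varphi_0=e^xu_0$ solves $\varphi_0''=u_0\varphi_0$ and vanishes at $-\infty$, so $\varphi_0'>0$. As $x\to+\infty$ we have $\varphi_0=p_0x+p_1+o(1)$, where
\begin{equation}\label{p0p1}
p_0=\varphi_0'(0)+\int_0^\infty u_0\varphi_0>0,\qquad p_1=\varphi_0(0)-\int_0^\infty xu_0\varphi_0.
\end{equation}
Translation by $\ln p_0$ shows that $\omega=\ln p_0+p_1/p_0$.

\subsection{The case of fast diffusion}

\begin{proposition}\label{prop:bessel}
If $\mu_+\to0$ and $\mu_+^2/A\to0$, then $A\kappa/\mu_+^2\to j^2/4$.
\end{proposition}

\begin{proof}
Write $\mu=\mu_+=m$ and $q=A\kappa/\mu^2$. Propositions~\ref{prop:up} and \ref{prop:low} give $\kappa\to0$ and $q\asymp1$. We pass to a subsequence with $q\to q_0>0$ and show that $q_0=j^2/4$.

\step1 We show that $u(t/\mu)\to1$ for $t<0$ and $u(t/\mu)\to0$ for $t>0$.

Fix $\theta\in(0,1/2]$, and let $M$ be the maximum of $e^{\theta\mu x}u$, attained at $x_1$. Lemma~\ref{lm:well}(2) and \eqref{Wup2} give
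\[
u(x_1)\le1+\frac{4A\kappa}\theta u(x_1).
\]
Since $A\kappa\to0$, we get $u(x_1)\le1+o(1)$. If $x_1\le0$, then $M\le u(x_1)$. If $x_1>0$, then $M\le1$ by Lemma~\ref{lm:u}. Thus
\begin{equation}\label{ugrowth}
u\le(1+o(1))e^{-\theta\mu x}\qquad\text{on }\R.
\end{equation}
Taking $\theta=1/2$ and using \eqref{Wup2} again, we find
\begin{equation}\label{dom}
u\le Ce^{-\mu x/2},\qquad W\le C\kappa e^{-\mu x/2},\qquad AW\le C\mu^2e^{-\mu x/2}.
\end{equation}
Hence $u\to u_0$. By monotonicity, $\liminf u(t/\mu)\ge1$ for $t<0$. The matching upper bound follows from \eqref{ugrowth}, as $\theta$ is arbitrarily small. For $t>0$ we use Lemma~\ref{lm:u}.

\step2 We show that $w(y)=W(y/\mu)/\kappa$ tends to $e^{-y}$ for $y>0$.

Let $G(y)=e^{-y}$ for $y\ge0$ and $G(y)=e^{\mu_-y/\mu_+}$ for $y<0$. Since $W$ is a bounded solution of \eqref{Weq}, Green's formula gives
\[
w(y)=\int_\R G(y-t)\Big[u(1-W)+\frac k\kappa W^2\Big](t/\mu)\,dt.
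\]
We have $G(y)\le\min\{1,e^{-y}\}$. By \eqref{dom}, the first term in brackets is at most $Ce^{-t/2}$, and $W(t/\mu)\to0$. The second term is at most $W^{3/2}/\kappa\le C\kappa^{1/2}e^{-3t/4}$. Step 1 and dominated convergence give $w(y)\to\int_{-\infty}^0e^{t-y}dt=e^{-y}$.

\step3 We identify $q_0$.

The function $\chi(y)=\varphi(y/\mu)/\varphi(+\infty)$ solves $\chi''=Q\chi$, where $Q=\mu^{-2}u(y/\mu)-qw$. On each $[y_0,\infty)$ with $y_0>0$, Lemma~\ref{lm:u}, \eqref{dom} and Step 2 give $|Q|\le Ce^{-y/2}$ and $Q\to-q_0e^{-y}$. The Volterra equation
\[
\chi(y)=1+\int_y^\infty(t-y)Q(t)\chi(t)\,dt
\]
therefore shows that
\[
\chi\to\chi_0(y):=J_0\big(2\sqrt{q_0}\,e^{-y/2}\big)\qquad\text{in }C^1_{\rm loc}(0,\infty).
\]
In particular $\chi_0\ge0$ on $(0,\infty)$, so $2\sqrt{q_0}\le j$.

By \eqref{dom}, there is a constant $\sigma>0$ such that $\zeta=\chi'/\chi$ satisfies $\zeta'\ge-\zeta^2-\sigma^2$ on $[0,\infty)$. Equivalently, $(\arctan(\zeta/\sigma))'\ge-\sigma$. Also $\zeta(0)=\varphi'(0)/(\mu\varphi(0))\to+\infty$, because $\varphi_0'(0)>0$. In the limit we get
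\[
\chi_0'(y)\ge\sigma\cot(\sigma y)\,\chi_0(y)\qquad\text{for small }y>0.
\]
Letting $y\to0$ gives $\chi_0(0)=0$. Hence $2\sqrt{q_0}=j$.
\end{proof}

\subsection{The case of weak competition}

\begin{proposition}\label{prop:sine}
Let $a\to0$ with $m\ge m_0>0$. Then $\kappa\to\infty$. Define $X>0$ by $\kappa u(X)=1$, and put $\Phi=\int_0^\infty W\,dx-X$. Then $\Phi$ is bounded and
\begin{equation}\label{kappa}
\kappa=(1+o(1))\,e^{-\omega-\Phi}\sqrt a\;e^{\pi/(2\sqrt a)}.
\end{equation}
Moreover, $u(X+y)/u(X)\to e^{-y}$ locally uniformly in $y\in\R$.
\end{proposition}

\begin{proof}
Put $\eps=\sqrt A$. Since $u<1+A$ and $AW\le A\to0$, we have $u\to u_0$. Theorem~\ref{th:criterion} gives $\ln(1+\kappa)\asymp1/\eps$, and then Lemma~\ref{lm:u} gives $X\asymp1/\eps$.

\step1 We show that
\begin{equation}\label{tails}
W(X+y)\le Ce^{-cy}\quad(y\ge0),\qquad V(X-y)\le Ce^{-cy}\quad(0\le y\le X).
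\end{equation}
By Lemma~\ref{lm:u}, $\kappa u(X+y)\le4e^{-2y/5}$. So \eqref{Wup1} holds with $\theta=1/4$ and $x_0=X+\frac52\ln32$, which gives the first bound. The same lemma gives $\kappa u(X-y/2)\ge\max\{1,\frac14e^{y/5}\}$, and the second bound follows from Lemma~\ref{lm:lower}(3) with $\ell=y/2$. In particular
\[
\Phi=\int_X^\infty W-\int_0^XV=O(1).
\]

\step2 We consider $x\ge X$.

Here $u\le4\kappa^{-1}e^{-2(x-X)/5}$, and $\kappa^{-1}=O(\eps^4)$. From \eqref{tails} and the equation $\varphi(x)=\varphi(+\infty)+\int_x^\infty(t-x)(u-\eps^2W)\varphi\,dt$, we obtain
\begin{equation}\label{right}
\varphi=(1+O(\eps^2))\varphi(X)\ \text{ on }[X,\infty),\qquad \varphi'(X)=\varphi(X)\Big(\eps^2\int_X^\infty W+O(\eps^4)\Big).
\end{equation}

\step3 We consider $0\le x\le X$.

Since $\varphi''\le u\varphi$ and $\varphi'(0)\le\varphi(0)=1/5$, Gronwall's inequality and Lemma~\ref{lm:u} give $\varphi\le C(1+x)$. The function $E=(\varphi'+i\eps\varphi)e^{-i\eps x}$ satisfies
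\begin{equation}\label{E}
E'=(u+\eps^2V)\varphi e^{-i\eps x}.
\end{equation}
By \eqref{tails}, $\eps^2\int_0^XV\varphi=O(\eps)$. Hence $E$, and with it $\varphi'$ and $\eps\varphi$, is bounded on $[0,X]$. By dominated convergence and \eqref{p0p1}, $E=p_0+o(1)$ uniformly on $[\eps^{-1/2},X]$. On this interval we thus have $\eps\varphi=p_0\sin(\eps x)+o(1)$. As $\varphi>0$, it follows that
\begin{equation}\label{branch}
\eps X\le\pi+o(1).
\end{equation}

We now integrate \eqref{E} more precisely. Expanding $e^{-i\eps x}$ gives
\[
E(0)+\int_0^Xu\varphi e^{-i\eps x}dx=\tilde p_0+i\eps\tilde p_1+O(\eps^2),
\]
where the real numbers $\tilde p_0=\varphi'(0)+\int_0^Xu\varphi$ and $\tilde p_1=\varphi(0)-\int_0^Xxu\varphi$ tend to $p_0$ and $p_1$. The derivative of $\varphi e^{-i\eps x}$ is bounded on $[0,X]$, so \eqref{tails} gives
\[
\eps^2\int_0^XV\varphi e^{-i\eps x}dx=\eps^2\varphi(X)e^{-i\eps X}\int_0^XV+O(\eps^2).
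\]

\step4 We match the two regions.

Evaluating $E(X)$ by \eqref{right} and using the last two formulas, we find
\[
\varphi(X)e^{-i\eps X}(i\eps+\eps^2\Phi)=\tilde p_0+i\eps\tilde p_1+O(\eps^2).
\]
Since $\eps\varphi(X)$ and $\Phi$ are bounded, this can be written as
\[
\eps\varphi(X)\exp\Big(i\Big(\frac\pi2-\eps(X+\Phi)\Big)\Big)=\tilde p_0+i\eps\tilde p_1+O(\eps^2).
\]
By \eqref{branch}, the angle on the left lies in $(-\pi,\pi)$. Comparing moduli and arguments, we obtain
\[
\eps\varphi(X)\to p_0,\qquad X=\frac\pi{2\eps}-\frac{p_1}{p_0}-\Phi+o(1).
\]
Now \eqref{kappa} follows from $\kappa=e^X/\varphi(X)$ and $1/\eps=1/\sqrt a+O(\sqrt a)$.

Finally, $\varphi(X)\to\infty$ while $\varphi'$ is bounded on $[0,X]$. Together with \eqref{right}, this gives $\varphi(X+y)/\varphi(X)\to1$ locally uniformly, which is the last assertion.
\end{proof}

\subsection{Proof of Theorems \ref{th:asymptotics} and \ref{th:order}}\label{sec:proofs}

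\begin{proof}[Proof of Theorem \ref{th:asymptotics}]
Part (1) is Proposition~\ref{prop:bessel}, because $A\kappa=kab^*$ and $1/k=1+\mu_+/\mu_-$ when $\mu_+\le1$. For fixed $a,r$ and $d\to\infty$ we have $\mu_\pm\sim\sqrt{\rho/d}$, which gives \eqref{larged}.

In part (2) we have $m\ge\min\{1,2/d\}$, so Proposition~\ref{prop:sine} applies. The number $\rho/k=\rho+dm\mu_+$ has a finite positive limit. With $Y=X+\ln(\rho/k)$,
\[
\rho Bu(Y+y)=\frac\rho k\,\frac{u(Y+y)}{u(X)}\to e^{-y}\qquad\text{locally uniformly}.
\]
Along subsequences, $V(Y+\cdot)$ therefore converges in $C^2_{\rm loc}$ to a nondecreasing solution of the equation in \eqref{edge} with parameters $(d_0,r_0)$. By \eqref{tails}, the limit tends exponentially to $0$ at $-\infty$ and to $1$ at $+\infty$. It is positive by uniqueness for the initial value problem. Thus $V_{d_0,r_0}$ exists and $F(d_0,r_0)$ is finite. Uniqueness follows from Lemma~\ref{lm:comp}.

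By \eqref{tails} and dominated convergence,
\[
\Phi-\ln(\rho/k)=\int_Y^\infty W-\int_0^YV\to F(d_0,r_0).
\]
Since $rb^*=\rho\kappa/k$, formula \eqref{smalla} follows from \eqref{kappa}.

To prove \eqref{digamma}, put $\sigma=2/d$ and
\[
f(t)=\frac1{\Gamma(\sigma)}\int_0^\infty\tau^{\sigma-1}e^{-\tau-t/\tau}\,d\tau,\qquad t>0.
\]
Integrating the $\tau$-derivative of the integrand gives $tf''+(1-\sigma)f'=f$. Hence $V_{d,0}(x)=f(e^{-x}/d)$. This is the distribution function of $-\ln(d\,T_1T_\sigma)$, where $T_1$ and $T_\sigma$ are independent Gamma random variables with shapes $1$ and $\sigma$ and unit scale. The number $F(d,0)$ is its mean. Since the mean of $\ln T_\sigma$ is $\psi(\sigma)$, we obtain \eqref{digamma}.

In case (1) the first term of \eqref{Theta} tends to $1$, and the second is $O(A\kappa^2)=o(1)$. In case (2) the first term is $O(A)$, and the second tends to $1$ by \eqref{kappa}.
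\end{proof}

\begin{proof}[Proof of Theorem \ref{th:order}]
The expression in parentheses in the theorem is
\[
\beta=\frac\rho{\rho+d}+\frac1{\rho(1+d)^3}.
\]
We claim that $m^2/k=m^2+m^3/\mu_-\asymp\beta$, with absolute constants. Indeed, $\mu_+\asymp1/d+\sqrt{\rho/d}$ and $1/\mu_-\asymp1/\rho+\sqrt{d/\rho}$. For $d\le1$, both sides are therefore of order $1+1/\rho$. For $d\ge1$, both are of order
\[
1\ \text{ if }\rho\ge d,\qquad \frac\rho d\ \text{ if }\frac1d\le\rho\le d,\qquad \frac1{\rho d^3}\ \text{ if }\rho\le\frac1d.
\]

Suppose first that $a\ge a_0>0$. Proposition~\ref{prop:up} bounds $\kappa$ in terms of $a_0$, and Propositions~\ref{prop:up} and \ref{prop:low} give
\[
\frac{m^2}{32}\le kab^*\le49(1+\kappa)m^2.
\]
So $b^*\asymp\beta$ and $\sqrt a\,e^{\pi/(2\sqrt a)}\asymp1$, with constants depending only on $a_0$.

The theorem could thus fail only along a sequence with $a\to0$ and $d\le N$. On such a sequence $m\ge\min\{1,2/N\}$, so $1/k\asymp\beta$. Proposition~\ref{prop:sine} then gives $b^*=\kappa/(k(1-a))\asymp\beta\sqrt a\,e^{\pi/(2\sqrt a)}$, which completes the proof.
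\end{proof}

\section{Dependence of the threshold on the diffusion rate}

Both remaining results come from the dependence of $F(d,r)$ on $d$.

\subsection{Proof of Theorem \ref{th:noformula}}

We use the following result of van den Dries, Macintyre and Marker, by which they showed that the Gamma function is not definable in $\Rae$.

\begin{proposition}[{\cite[Corollary 5.5]{DMM}}]\label{prop:DMM}
Let $f:(z_0,\infty)\to\R$ be definable in $\Rae$, with an asymptotic expansion $f(z)\sim\sum_{n\ge0}f_nz^{-n}$ as $z\to+\infty$. Then the power series $\sum f_nt^n$ has a positive radius of convergence.
\end{proposition}

If $\Lambda$ or the graph of $b^*$ is definable, then so is $\Lambda'=\Lambda\cap\{b>1,\ d\le1\}$. Assume by contradiction that $\Lambda'$ is definable. Suprema and limits can be expressed with quantifiers, so they preserve definability. Taking the supremum over $b$, we see that the restriction of $b^*$ to $\{b^*>1,\ d\le1\}$ is definable.

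For each fixed $d\le1$, \eqref{smalla} shows that $b^*(a,d,a)>1$ for all small $a$. Hence the function
\[
g(z)=\lim_{a\to0}\ \ln\frac{b^*(a,2/z,a)}{b^*(a,1,a)},\qquad z>2,
\]
is definable. By \eqref{smalla} and \eqref{digamma}, the limit exists and equals
\[
g(z)=F(1,0)-F(2/z,0)=\psi(z)-\ln z+\ln2-\psi(2).
\]
On the other hand, Stirling's expansion reads
\[
\psi(z)-\ln z\sim-\frac1{2z}-\sum_{n\ge1}\frac{\mathsf B_{2n}}{2n\,z^{2n}},
\]
where the Bernoulli numbers satisfy $|\mathsf B_{2n}|\ge2(2n)!/(2\pi)^{2n}$. This series in $1/z$ has radius of convergence zero, which contradicts Proposition~\ref{prop:DMM}.\qed

\subsection{Proof of Corollary \ref{cor:d}}

For $r>0$, the translate $\widetilde V(x)=V_{d,r}(x-\ln r)$ solves
\begin{equation}\label{tilde}
\frac dr\widetilde V''+\frac2r\widetilde V'+\widetilde V(1-\widetilde V-e^{-x})=0,
\end{equation}
and
\[
\widetilde F(d,r):=\int_0^\infty(1-\widetilde V)-\int_{-\infty}^0\widetilde V=F(d,r)+\ln r.
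\]

\step1 We show that $\liminf_{r\to\infty}\widetilde F(1,r)\ge1$.

For $d=1$ and $r\ge3$, the maximum principle gives $\widetilde V\le e^{x+1}$ on $(-\infty,-1]$. By Helly's theorem, every sequence $r\to\infty$ has a subsequence along which $\widetilde V$ converges pointwise to some $V_\infty$. Passing to the limit in \eqref{tilde} in the sense of distributions gives $V_\infty(1-V_\infty-e^{-x})=0$ almost everywhere. So $V_\infty\le(1-e^{-x})_+$ almost everywhere. The claim follows from Fatou's lemma on $(0,\infty)$ and dominated convergence on $(-\infty,0)$.

\step2 We find $\delta>0$ such that $\sup_{r>0}\widetilde F(\delta r,r)<1$.

For small $\ell>0$, put $\eta=\ell^2/7$, $\delta=\ell^3/7$ and $t=t(x)=1-e^{-x}/(1-\eta)$. Define $\underline V=S(t)$, where
\[
S(t)=\begin{cases}0,&t\le-\ell,\\ (t+\ell)^2/(4\ell),&|t|\le\ell,\\ t,&t\ge\ell.\end{cases}
\]
Since $t'=1-t$, the function $\underline V$ is $C^1$ and nondecreasing, and
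\[
\delta\underline V''+\underline V(1-\underline V-e^{-x})=\delta\big[S''(1-t)^2-S'(1-t)\big]+S\big[t-S+\eta(1-t)\big].
\]
For $t>\ell$, the right side equals $(1-t)(\eta t-\delta)\ge0$. For $|t|<\ell$, we have $S(S-t)=(\ell^2-t^2)^2/(16\ell^2)\le\ell^2/16$. So the right side is at least $\ell^2/14-\ell^2/16-O(\ell^3)>0$.

Thus $\underline V$ is a sub-solution of \eqref{tilde} with $d=\delta r$, for every $r>0$. Lemma~\ref{lm:comp} gives $\underline V\le\widetilde V$, and hence
\[
\widetilde F(\delta r,r)\le1-\ln(1-\eta)-\int_{-\ell}^\ell\frac{S(t)-t_+}{1-t}\,dt=1+\frac{\ell^2}7-\frac{\ell^2}6+O(\ell^3).
\]
We fix $\ell$ so small that this is less than $1$.

\step3 By Steps 1 and 2, we can fix $r$ so large that $d_2:=\delta r>d_1:=1$ and $F(d_2,r)<F(d_1,r)$. By \eqref{smalla}, $b^*(a,d_1,r)<b^*(a,d_2,r)$ for some small $a$. Choose $b$ strictly between these two numbers. By \eqref{larged}, there is $d_3>d_2$ with $b^*(a,d_3,r)<b$. The conclusion follows from Theorem~\ref{th:WXZ}.\qed

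\end{document}
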